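\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Pf}{Pf}

\title[Positive embeddings of Schur functions]{Finiteness and rationality for positive embeddings of Schur functions into symplectic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the power series $f$ with integer coefficients for which $\prod_i f(x_i)\prod_{i<j}(1-x_ix_j)^{-1}$ is Schur positive. Their classification was raised by Kleber (\textit{J. Algebra} (2002) 247:452--466), who used them to embed Schur functions into symplectic characters and found exactly two under a parity assumption. Without that assumption, we prove that there are finitely many for each value of $f'(0)$, that all of them are rational functions, and that there are exactly five with $f'(0)=1$. For real coefficients we prove a factorization of Edrei--Thoma type in the unit disc, and we show that far from the origin the zeros and singularities need not be real.
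\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The ring $\Lambda$ of symmetric functions has a basis of Schur functions $s_\lambda$ and a basis of universal symplectic characters $sp_\lambda$ \cite{KT}. Both have non-negative structure constants. Restriction from $GL_{2n}$ to $Sp_{2n}$ writes each $s_\lambda$ as $sp_\lambda$ plus a non-negative combination of lower terms. A second ring homomorphism with this property extends the decompositions of Kirillov--Reshetikhin modules of quantum affine algebras \cite{Kl,CK}.

Kleber \cite{Kl} studied all ring homomorphisms $\Lambda\to\Lambda$ of this form, which we call \emph{positive embeddings}. For a real power series $f(x)=1+f_1x+f_2x^2+\cdots$, put
\begin{equation}\label{eq:kappa}
\kappa_f=\prod_i f(x_i)\prod_{i<j}\frac1{1-x_ix_j}=\sum_\lambda\tau_\lambda(f)\,s_\lambda .
\end{equation}
The series $f$ is called \emph{$\kappa$-positive} if $\tau_\lambda(f)\ge0$ for all $\lambda$. Kleber showed that the positive embeddings are the maps
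\[
s_\lambda\longmapsto\sum_{\mu,\nu}c^{\lambda}_{\mu\nu}\,\tau_\nu(f)\,sp_\mu ,\qquad f\ \text{$\kappa$-positive},
\]
where $c^\lambda_{\mu\nu}$ are the Littlewood--Richardson coefficients. We use this fact only to interpret our results. The multiplicities are integers exactly when $f\in\ZZ[[x]]$. Since $s_{(1)}\mapsto sp_{(1)}+f_1$, the number $f_1$ counts the trivial summands added to the vector representation.

\subsection{Kleber's problem}
Suppose that the multiplicities are integers and that $|\lambda|\equiv|\mu|\pmod 2$ whenever $sp_\mu$ occurs in the image of $s_\lambda$. Then, by \cite{Kl}, only the two embeddings above exist. They correspond to $f=1$ and $f=1/(1-x^2)$.

Without the parity assumption, Kleber asked for a closed-form characterization of the $\kappa$-positive series \cite[Problem~1]{Kl}. He reported computations suggesting that they contain open sets, and he raised the possibility of classifying those with integer coefficients. We know of no later publication on these questions.

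The model for such a classification is the theorem of Edrei and Thoma \cite{ASW,Ed,Th}: the product $\prod_i f(x_i)$ is Schur positive if and only if
\begin{equation}\label{eq:ET}
f(x)=e^{\gamma x}\prod_i\frac{1+\beta_ix}{1-\alpha_ix}
\end{equation}
with summable non-negative parameters. Such a series is rational if its coefficients are integers \cite{Da}. Analogues of \eqref{eq:ET} are known for other bases, see for instance \cite{Mat,Mar}. Every series \eqref{eq:ET} is $\kappa$-positive, but the converse is false.

\subsection{Main results}
Our main theorem removes the parity assumption.

\begin{introthm}[= Theorems~\ref{thm:finite} and \ref{thm:rational}]\label{thmA}
For each integer $m\ge0$, there are only finitely many $\kappa$-positive series $f\in\ZZ[[x]]$ with $f_1=m$. Each of them is a rational function.
\end{introthm}

Thus the image of the vector representation determines an integral positive embedding up to finitely many choices. In the first case beyond Kleber's theorem, we find the complete list.

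\begin{introthm}[= Theorem~\ref{thm:five}]\label{thmB}
The $\kappa$-positive series $f\in\ZZ[[x]]$ with $f_1=1$ are
\[
1+x,\qquad \frac1{1-x},\qquad \frac1{(1-x)(1-x^2)},\qquad \frac1{1-x-x^2},\qquad \frac{1+x-x^2}{1-x^2}.
\]
\end{introthm}

Theorem~\ref{thmA} rests on results that hold for real coefficients. Let $\DD$ be the open unit disc. A meromorphic function on $\DD$ is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions.

\begin{introthm}[= Proposition~\ref{prop:core} and Theorem~\ref{thm:type}]\label{thmC}
Every $\kappa$-positive series is the Taylor series of a function of bounded type in $\DD$, whose poles are positive and whose zeros are negative.
\end{introthm}

The restriction to a disc is essential. The next theorem also confirms the existence of the open sets suggested in \cite{Kl}.

\begin{introthm}[= Theorem~\ref{thm:open}]\label{thmD}
If $h=1+h_1x+\cdots$ is a real series with $|h_n|\le24^{-n}$ for all $n$, then $h/(1-x)$ is $\kappa$-positive.
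\end{introthm}

In particular, $\kappa$-positive series can have natural boundaries, and those with integer coefficients can have non-real zeros (Example~\ref{ex:complex}). So no product formula with real zeros and poles, such as \eqref{eq:ET}, describes them. We do not obtain a closed-form criterion for real series, which is Kleber's Problem~1 as stated, and we do not compute the finite lists for $m\ge2$.

The proof of Theorem~\ref{thmA} has three parts.
\begin{enumerate}
\item We remove the zeros and poles of $f$ in $\DD$ one at a time, in the spirit of \cite{ASW}. Each of them is reflected in the unit circle, which preserves $\kappa$-positivity. A zero-free series $g$ remains.
\item We draw a partition with probability proportional to $u^{|\lambda|}\tau_\lambda(g)$. After a random shift, its boundary path defines a sequence of signs with Pfaffian correlations. This measure and the shift come from the free boundary Schur process \cite{BBNV,Bo}, and similar sign variables are used for annihilating random walks \cite{TZ}. Here the construction serves as a source of inequalities for an unknown $g$.
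\item We let $u\to1$. One inequality shows that two $\kappa$-positive series cannot first differ by a non-zero integer in a high degree, which gives finiteness. Another shows that $g$ is of bounded type, and a theorem of Cantor \cite{Ca} then gives rationality.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:poles} treats zeros and poles, and Section~\ref{sec:spin} constructs the random signs. Finiteness is proved in Section~\ref{sec:finite} and rationality in Section~\ref{sec:rational}. Section~\ref{sec:explicit}, which depends only on Section~\ref{sec:prelim}, contains the proofs of Theorems~\ref{thmB} and \ref{thmD}.

\section{Preliminaries}\label{sec:prelim}
We follow \cite[Chapter~I]{Mac} for symmetric functions. A \emph{series} always has real coefficients and constant term $1$.

\subsection{Identities for $\kappa_f$}
Write $\log f=\sum_{k\ge1}\pi_kx^k/k$. Put $a_k=\pi_k$ for odd $k$ and $a_k=\pi_k-1$ for even $k$. In terms of the power sums $p_k$,
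\begin{equation}\label{eq:gauss}
\kappa_f=\exp\sum_{k\ge1}\Big(\frac{p_k^2}{2k}+\frac{a_kp_k}{k}\Big),
\qquad\text{so}\qquad p_k^\perp\kappa_f=(p_k+a_k)\kappa_f .
\end{equation}
Here $p_k^\perp=k\,\partial/\partial p_k$ is the adjoint of multiplication by $p_k$. For $k=1$ this reads
\begin{equation}\label{eq:sumrule}
\sum_{\mu=\lambda+\square}\tau_\mu=f_1\tau_\lambda+\sum_{\nu=\lambda-\square}\tau_\nu .
\end{equation}
Since $\tau_{(n)}=f_n$, a $\kappa$-positive series satisfies
\begin{equation}\label{eq:rec}
0\le f_{n+1}\le f_1f_n+f_{n-1}\qquad(n\ge1).
\end{equation}
Hence $f_n\le(f_1+1)^n$. Moreover, if two consecutive coefficients vanish, then so do all later ones.

Define the dual series
\[
f^\vee(x)=\frac1{(1-x^2)f(-x)} .
\]
Passing to $f^\vee$ replaces $a_k$ by $(-1)^{k-1}a_k$. Therefore $\tau_\lambda(f^\vee)=\tau_{\lambda'}(f)$, and duality is an involution that preserves $f_1$ and $\kappa$-positivity. By the Pieri rules, $\kappa$-positivity is also preserved under multiplication by $1+\beta x$ or $1/(1-\alpha x)$ with $\alpha,\beta\ge0$; compare \cite[Section~2]{Kl}. It is clearly preserved under coefficientwise limits.

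We use Littlewood's identity \cite[I.5, Examples~4 and 7]{Mac}
\begin{equation}\label{eq:littlewood}
\kappa_{1/(1-\alpha x)}=\sum_\nu\alpha^{\nu_1-\nu_2+\nu_3-\cdots}s_\nu .
\end{equation}
In particular $\Phi:=\kappa_{1/(1-x)}=\sum_\nu s_\nu$. Its parameters are $a_k^0=1$ for odd $k$ and $a_k^0=0$ for even $k$.

\subsection{Maya diagrams}
A partition $\lambda$ and a charge $c\in\ZZ$ determine the Maya diagram
\[
S=\{\lambda_i-i+1+c : i\ge1\}\subset\ZZ .
\]
Let $n_i=1$ if $i\in S$ and $n_i=0$ otherwise. Put
\[
H(S)=\sum_{i>0}i\,n_i+\sum_{i\le0}|i|(1-n_i)=|\lambda|+\frac{c(c+1)}2 .
\]
By the Murnaghan--Nakayama rule, $p_k^\perp s_\lambda$ is the sum over all ways to move an element of $S$ by $k$ steps to the left onto an empty site. The sign of a move is $-1$ to the number of elements jumped over.

\section{Zeros and poles in the unit disc}\label{sec:poles}
In this section we reduce to series that are holomorphic and zero-free in $\DD$. By \eqref{eq:rec}, a $\kappa$-positive series has a positive radius of convergence.

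\begin{lemma}\label{lem:reflect}
Let $f$ be $\kappa$-positive with radius of convergence $r<1$. Then $f(x)\,\frac{1-x/r}{1-rx}$ is $\kappa$-positive.
\end{lemma}

\begin{proof}
Put $f^{[y]}(x)=f(x)\frac{1-x/y}{1-xy}$ and fix $\lambda$. Then $\tau_\lambda(f^{[y]})=\sum_j\theta_jy^j$ is a Laurent polynomial in $y$, and we must show that it is non-negative at $y=r$. With $\Delta$ the Vandermonde product,
\[
\kappa_f(y,x_1,\dots,x_n)\,\Delta(y,x_1,\dots,x_n)=y^nf(y)\,\kappa_{f^{[y]}}(x_1,\dots,x_n)\,\Delta(x_1,\dots,x_n).
\]
Comparing coefficients gives $\sum_j\theta_jf_{k-j}=\tau_{(k,\lambda)}(f)\ge0$ for all $k\ge\lambda_1$.

Let $c_k=f_kr^k$, with $c_k=0$ for $k<0$. Then $c_k\ge0$ and $\limsup c_k^{1/k}=1$. For $\varepsilon>0$ put
\[
L_N(j)=\sum_{k\in\ZZ}e^{-\varepsilon|k-N|}c_{k-j}<\infty .
\]
We have $e^{-\varepsilon|j|}L_N(0)\le L_N(j)\le e^{\varepsilon|j|}L_N(0)$. The sum $\sum_j\theta_jr^jc_{k-j}$ is non-negative for all but finitely many $k\in\ZZ$. Hence
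\[
\sum_j\theta_jr^jL_N(j)\ge-Ce^{-\varepsilon N}
\]
with $C$ independent of $N$. For infinitely many $N$ we have $L_N(0)\ge c_N\ge e^{-\varepsilon N/2}$. Dividing by $L_N(0)$ and letting $N\to\infty$ along these values gives
\[
\sum_j\theta_jr^j\ge-\sum_j|\theta_j|r^j(e^{\varepsilon|j|}-1).
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:core}
Every $\kappa$-positive series can be written as
\begin{equation}\label{eq:factor}
f(x)=g(x)\prod_i\frac{1-x/\alpha_i}{1-\alpha_ix}\prod_j\frac{1+\beta_jx}{1+x/\beta_j},
\end{equation}
where $g$ is $\kappa$-positive, holomorphic and zero-free in $\DD$, the numbers $\alpha_i,\beta_j$ are greater than $1$, and
\begin{equation}\label{eq:trace}
g_1+\sum_i(\alpha_i-\alpha_i^{-1})+\sum_j(\beta_j-\beta_j^{-1})=f_1 .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:reflect} repeatedly, as long as the radius of convergence is less than $1$. Call the successive radii $1/\alpha_1\le1/\alpha_2\le\cdots$. Step $i$ lowers the linear coefficient by $\alpha_i-\alpha_i^{-1}$, and this coefficient stays non-negative. So $\sum_i(\alpha_i-\alpha_i^{-1})\le f_1$, and
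\[
A(x)=\prod_i\frac{1-\alpha_ix}{1-x/\alpha_i}
\]
is a constant multiple of a convergent Blaschke product. The series $h=fA$ is $\kappa$-positive. It is holomorphic in $\DD$, because either the process stops or $\alpha_i\to1$.

Apply the same process to $h^\vee$, and call its parameters $\beta_j$. The result is $g^\vee$, where
\[
g=h/B,\qquad B(x)=\prod_j\frac{1+\beta_jx}{1+x/\beta_j}.
\]
Thus $g^\vee$ is $\kappa$-positive and holomorphic in $\DD$. It follows that $1/g(x)=(1-x^2)g^\vee(-x)$ is holomorphic in $\DD$ and positive on $(-1,0]$. The poles of $h/B$ can only lie in $(-1,0)$, so there are none.
\end{proof}

\section{A Pfaffian spin chain}\label{sec:spin}
From now until the end of Section~\ref{sec:rational}, $g$ denotes a $\kappa$-positive series that is holomorphic and zero-free in $\DD$. The quantities $\tau_\lambda,\pi_k,a_k$ refer to $g$. Write
\[
\log\big((1+x)g(x)\big)=\sum_{d\ge1}\gamma_dx^d,\qquad \gamma_d=\frac{a_d+a_d^0}{d},\qquad \gamma_1=g_1+1 .
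\]
We express the numbers $\gamma_d$ through correlations of random signs.

\subsection{The measure}
Let $\Psi=\sum_\lambda u^{|\lambda|}\tau_\lambda s_\lambda$ and $Z=\langle\Phi,\Psi\rangle=\sum_\lambda u^{|\lambda|}\tau_\lambda$, at first as formal series in $u$. By \eqref{eq:gauss},
\begin{equation}\label{eq:boundary}
p_k^\perp\Psi=(u^{2k}p_k+u^ka_k)\Psi,\qquad p_k^\perp\Phi=(p_k+a_k^0)\Phi .
\end{equation}
Pairing the first relation with $\Phi$ and the second with $\Psi$ gives
\begin{equation}\label{eq:moments}
\frac{\langle\Phi,p_k^\perp\Psi\rangle}{Z}=\frac{u^ka_k+u^{2k}a_k^0}{1-u^{2k}},\qquad
\frac{\langle\Phi,p_k\Psi\rangle}{Z}=\frac{u^ka_k+a_k^0}{1-u^{2k}} .
\end{equation}
The second quantity, multiplied by $u^k/k$, is $\partial\log Z/\partial a_k$. Integrating from $a^0$ to $a$, we get
\[
Z=\prod_{n\ge1}\frac1{1-u^n}\cdot\exp\sum_{k\ge1}\frac{u^k(a_k-a_k^0)\big(u^k(a_k+a_k^0)+2a_k^0\big)}{2k(1-u^{2k})} .
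\]
Since $\log g$ is holomorphic in $\DD$, this series converges for $|u|<1$.

Let $u=e^{-t}$ with $t>0$. We choose a random Maya diagram $S$ with probability proportional to $u^{H(S)}\tau_\lambda$. The charge is independent of $\lambda$ and has probabilities $w_c$ proportional to $u^{c(c+1)/2}$. These are unimodal, so
\begin{equation}\label{eq:shift}
\sum_c|w_{c+1}-w_c|=2w_0=O(\sqrt t)\qquad(t\to0).
\end{equation}

\subsection{Spins and corners}
Define
\[
\sigma_i=(-1)^{\#\{s\in S\,:\,s>i\}},\qquad Y_i=\frac{\sigma_{i+1}-\sigma_{i-1}}2\in\{0,\pm1\}.
\]
We have $\sigma_{i-1}\sigma_i=1-2n_i$, so a product of an even number of spins depends on finitely many $n_i$. Also $Y_i\ne0$ exactly when $n_i\neq n_{i+1}$, that is, at the corners of $\lambda$. Put
\[
q_i=\EE|Y_i|,\qquad Q=\sum_iq_i,\qquad b_{ij}=\EE\,Y_iY_j .
\]

\begin{lemma}\label{lem:corners}
We have $|\gamma_d|\le4\gamma_1$ for all $d$. As $t\to0$,
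\[
tQ\to\gamma_1,\qquad 2t\sum_ib_{i,i+d}\to\gamma_{d+1}-\gamma_{d-1}\quad(d\ge2).
\]
\end{lemma}

\begin{proof}
Let $R_d=\langle\Phi,p_d^\perp s_\lambda\rangle$ be the signed number of moves of length $d$. By \eqref{eq:moments}, $2t\,\EE R_d\to\gamma_d$. Since $\sum_i|Y_i|=2R_1+1$, we get $tQ\to\gamma_1$. Put
\[
U_i=\frac{\sigma_{i-1}+\sigma_i}2=(1-n_i)\sigma_i,\qquad V_i=\frac{\sigma_{i-1}-\sigma_i}2=n_i\sigma_{i-1}.
\]
Then $R_d=\sum_iU_iV_{i+d}$ and $Y_i=U_{i+1}-U_i=-(V_i+V_{i+1})$. Hence
\[
\sum_iY_iY_{i+d}=\sum_i(U_i-U_{i+1})(V_{i+d}+V_{i+d+1})=R_{d+1}-R_{d-1},
\]
which gives the second limit. Finally,
\[
U_iV_{i+d}+U_{i+1}V_{i+d+1}=-U_iY_{i+d}+Y_iV_{i+d+1}.
\]
Summing over even $i$ gives $|R_d|\le2\sum_i|Y_i|$, and so $|\gamma_d|\le4\gamma_1$.
\end{proof}

\subsection{Pfaffian correlations}
\begin{lemma}\label{lem:wick}
For $i_1\le i_2\le\dots\le i_{2r}$,
\[
\EE\,\sigma_{i_1}\cdots\sigma_{i_{2r}}=\Pf\big(\EE\,\sigma_{i_a}\sigma_{i_b}\big)_{a<b}.
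\]
\end{lemma}

\begin{proof}
For even $n$ we have the identity \cite[Proposition~2.3]{St}
\[
\Pf\Big(\frac{x_j-x_i}{1-x_ix_j}\Big)_{i<j\le n}=\prod_{i<j\le n}\frac{x_j-x_i}{1-x_ix_j}.
\]
Setting the first variable equal to $-1$ gives a version for odd $n$, with a border of ones. Define a skew-symmetric matrix $K$ on the ordered set $\{*<0<1<\cdots\}$ by
\[
K_{*j}=g_j,\qquad\sum_{i,j\ge0}K_{ij}x^iy^j=\frac{y-x}{1-xy}\,g(x)g(y).
\]
Multiply the identity by $\prod_i g(x_i)$ and compare coefficients. We find that $\tau_\lambda$ is the Pfaffian of $K$ restricted to $\{\lambda_i+n-i\}_{i\le n}$, with $*$ added when $n$ is odd.

Condition on the event $(-\infty,-N]\subset S\subset(-\infty,N]$, whose probability tends to $1$ as $N\to\infty$. It suffices to prove the formula for this conditional law. Let $I=\{-N,\dots,N\}$. Let $T$ be the subset of $I$ of even size that agrees with $S$ on $(-N,N]$. Up to a constant, $u^{H(S)}$ is the product of $u^s$ over $s\in S\cap(-N,N]$. So the probability of $T$ is proportional to $\Pf\widetilde K_T$ for a skew-symmetric matrix $\widetilde K$ indexed by $I$.

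In the exterior algebra of $\RR^I$, let $e_T$ be the product of the $e_i$, $i\in T$, in decreasing order. Let $\psi_i$ and $\psi_i^*$ be multiplication and contraction by $e_i$. Put
\[
v=\sum_T\Pf\widetilde K_T\,e_T=\exp\Big(\sum_{i<j}\widetilde K_{ij}\,e_j\wedge e_i\Big).
\]
Let $\phi$ be the linear form equal to $1$ on $e_T$ for even $|T|$ and to $0$ for odd $|T|$. It is the transpose of the vector $v$ built from the matrix with all entries $1$ above the diagonal. The operator $\chi_i=\psi_i+\psi_i^*$ sends $e_T$ to $\sigma_i\,e_{T\triangle\{i\}}$, and this does not change $\sigma_j$ for $j\ge i$. Therefore
\[
\EE\,\sigma_{i_1}\cdots\sigma_{i_{2r}}=\phi(\chi_{i_{2r}}\cdots\chi_{i_1}v)/\phi(v).
\]

It remains to apply Wick's theorem. In the span of the $\psi_i$ and $\psi_i^*$, the annihilators of $v$ and of $\phi$ both have dimension $|I|$. They intersect trivially: a common non-zero element $\chi$ would satisfy $\chi\chi'+\chi'\chi=1$ for some $\chi'$, forcing $\phi(v)=0$. Write the leftmost operator as a sum of an element killing $\phi$ and an element killing $v$, and anticommute the latter to the right. This gives the expansion of the Pfaffian along a row.
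\end{proof}

By multilinearity, Lemma~\ref{lem:wick} also applies to linear combinations of spins with weakly ordered supports. In particular, if $i<j<k<l$ are at mutual distance at least $2$, then
\begin{equation}\label{eq:four}
\EE\,Y_iY_jY_kY_l=b_{ij}b_{kl}-b_{ik}b_{jl}+b_{il}b_{jk}.
\end{equation}

\section{Finiteness}\label{sec:finite}
We show that $\gamma_d$ varies slowly along each parity class. We then deduce that an integral $\kappa$-positive series is determined by boundedly many coefficients.

\subsection{The main estimate}
\begin{proposition}\label{prop:decay}
There is an absolute constant $C$ such that
\[
|\gamma_{d+1}-\gamma_{d-1}|\le C\gamma_1\,d^{-1/20}\qquad(d\ge2).
\]
\end{proposition}

\begin{proof}
In this proof $C$ denotes absolute constants. By Lemma~\ref{lem:corners}, we may assume that $d$ is large and that $\theta=|\gamma_{d+1}-\gamma_{d-1}|/(2\gamma_1)$ is positive. We keep $d$ fixed and let $t\to0$.

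\subsubsection*{Step 1}
We find a place where the chain is nearly stationary. For a finite word $\omega$ in $\{0,1\}$, let $P_i(\omega)$ be the probability that $n_in_{i+1}\cdots$ begins with $\omega$. Let $L=\lfloor t^{-1/8}\rfloor$ and
\[
\epsilon_i=\sum_\omega|P_{i-L+1}(\omega)-P_{i-L}(\omega)|,
\]
where $\omega$ runs over the non-constant words of length $2L+1$. Each of these words contains a corner, so $\sum_{i,\omega}P_i(\omega)\le2LQ$. The law of $S$ is an average, with weights $w_c$, of translates of its law at charge zero. Hence \eqref{eq:shift} gives $\sum_i\epsilon_i=O(t^{3/8})\,Q$. By Lemma~\ref{lem:corners}, for small $t$,
\[
\sum_i\Big(|b_{i,i+d}|-\frac\theta2q_i-t^{-1/4}\epsilon_i\Big)>0 .
\]
Choose an index with a positive summand and relabel it $0$. Write $q=q_0$. Since $|b_{0,d}|\le q$, we have
\[
q>0,\qquad |b_{0,d}|\ge\theta q/2,\qquad \epsilon_0\le t^{1/4}q .
\]
The last bound implies that, for each fixed non-constant word $\omega$ and each fixed $j$,
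\begin{equation}\label{eq:stationary}
P_j(\omega)-P_0(\omega)=o(q).
\end{equation}

Pass to a sequence $t\to0$ along which the law of $(n_i)$ converges weakly, $q\to\mu\in[0,1]$, and $b_{0,k}/q\to\eta_k$ for all $k\ge0$. By \eqref{eq:stationary}, $q_j/q\to1$ and $b_{j,j+k}/q\to\eta_k$ for all $j$. The sequence $(\eta_{|k|})$ is positive definite, $\eta_0=1$, and $|\eta_d|\ge\theta/2$. It remains to bound $\eta_d$.

\subsubsection*{Step 2}
We prove that
\begin{equation}\label{eq:dense}
\mu\,|\eta_d|\le Cd^{-1/2}.
\end{equation}
In this step we work with the limit law. It satisfies Lemma~\ref{lem:wick}, and it is stationary. Indeed, non-constant words have translation invariant probabilities by \eqref{eq:stationary}. For constant words,
\[
P_{j+1}(0^r)-P_j(0^r)=P_j(10^r)-P_j(0^r1)
\]
is independent of $j$, hence zero, and likewise for $1^r$.

Let $\xi_k=\EE\,\sigma_0\sigma_k$ and $X_i=\sigma_{i-1}\sigma_i$. For $k\ge1$, Lemma~\ref{lem:wick} gives
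\[
2\operatorname{Cov}(X_0,X_k)=2(\xi_{k-1}\xi_{k+1}-\xi_k^2)=-(\xi_{k-1}-\xi_{k+1})^2+(\xi_{k-1}^2-2\xi_k^2+\xi_{k+1}^2).
\]
The last bracket telescopes, with partial sums at most $2$. Therefore
\[
0\le\operatorname{Var}(X_1+\dots+X_n)\le n+\sum_{r=1}^{n-1}\Big(2-\sum_{k=1}^r(\xi_{k-1}-\xi_{k+1})^2\Big).
\]
Letting $n\to\infty$, we get $\sum_{k\ge1}(\xi_{k-1}-\xi_{k+1})^2\le3$. Put $b_k=\EE\,Y_0Y_k=\mu\eta_k$. For $k\ge2$ we have $4b_k=2\xi_k-\xi_{k-2}-\xi_{k+2}$, so $\sum_{k\ge2}b_k^2\le1$.

Now let $n=\lfloor d/2\rfloor$. By \eqref{eq:four} and the Cauchy--Schwarz inequality,
\[
0\le\EE\Big(\sum_{a=0}^{n-1}Y_{2a}Y_{2a+d}\Big)^2\le n+2\sum_{a=1}^{n-1}(n-a)\big(b_{2a}^2-b_d^2+b_{d+2a}b_{d-2a}\big)\le5n-n(n-1)b_d^2 .
\]
This proves \eqref{eq:dense}.

\subsubsection*{Step 3}
We prove inequalities that are useful when $\mu$ is small. Return to the laws with $t>0$. Let $j_1<\dots<j_r$ be fixed sites at mutual distance at least $2$, with $r=3$ or $5$. Since $|Y_j|=Y_j\sigma_{j+1}$, Lemma~\ref{lem:wick} writes $\EE|Y_{j_1}\cdots Y_{j_r}|$ as a Pfaffian of order $2r$. An entry involving $Y_j$ is at most $q_j$ in absolute value, and every term contains at least $(r+1)/2$ such entries. Thus, for small $t$,
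\begin{equation}\label{eq:many}
\EE|Y_{j_1}\cdots Y_{j_r}|\le Cq^{(r+1)/2}.
\end{equation}

The non-zero terms of the sequence $Y_j,Y_{j+2},Y_{j+4},\dots$ alternate in sign. Let $k$ be even with $2\le k\le d-2$. Then $Y_0Y_k\le0$ unless one of $Y_2,Y_4,\dots,Y_{k-2}$ is non-zero. By \eqref{eq:many} with $r=3$,
\begin{equation}\label{eq:sign}
\eta_k\le Ck\mu .
\end{equation}
Similarly, $Y_0Y_kY_dY_{d+k}\ge0$ unless one of $Y_2,Y_4,\dots,Y_{k-2}$ or $Y_{d+2},Y_{d+4},\dots,Y_{d+k-2}$ is non-zero. By \eqref{eq:four} and \eqref{eq:many} with $r=5$,
\begin{equation}\label{eq:cross}
\eta_d^2\le\eta_k^2+\eta_{d+k}\eta_{d-k}+Ck\mu .
\end{equation}

\subsubsection*{Step 4}
Let $A=\lfloor d^{1/5}\rfloor$. If $\mu>A^{-2}$, then \eqref{eq:dense} gives $|\eta_d|\le Cd^{-1/10}$.

Suppose that $\mu\le A^{-2}$. Since $|Y_2+Y_4+\dots+Y_{2A}|\le1$, we have $|\sum_{a=1}^A\eta_{2a}|\le1$. Together with \eqref{eq:sign}, this gives $\sum_{a=1}^A|\eta_{2a}|\le C$. Let $s_a$ be the sign of $\eta_{d+2a}$. Positive definiteness and the Cauchy--Schwarz inequality give
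\[
\sum_{a=1}^A|\eta_{d+2a}|\le\Big(\sum_{a,a'=1}^As_as_{a'}\eta_{2|a-a'|}\Big)^{1/2}\le C\sqrt A .
\]
Average \eqref{eq:cross} over $k=2,4,\dots,2A$ and use $|\eta_j|\le1$. We obtain $\eta_d^2\le CA^{-1/2}$. In both cases $\theta\le2|\eta_d|\le Cd^{-1/20}$.
\end{proof}

\subsection{Rigidity}
\begin{theorem}\label{thm:rigid}
For each $m\ge0$ there is a constant $C_m$ with the following property. If $f$ and $\tilde f$ are $\kappa$-positive, $f_1,\tilde f_1\le m$, and $f_n=\tilde f_n$ for all $n<d$, then
\[
|f_d-\tilde f_d|\le C_m\,d^{-1/20}.
\]
\end{theorem}

\begin{proof}
Factor $f$ and $\tilde f$ as in \eqref{eq:factor}, with zero-free parts $g$ and $\tilde g$. Let $r_j\in(-1,1)$ run over all zeros and poles of $f$ and of $\tilde f$ in $\DD$, with multiplicity. Put
\[
B_j(x)=\frac{1-x/r_j}{1-r_jx}\,|r_j|,\qquad B=\prod_jB_j .
\]
Then $|B_j|\le1$ in $\DD$. By \eqref{eq:trace}, $\sum_j(1-r_j^2)\le2m$ and $B(0)=\prod_j|r_j|\ge e^{-m}$. Write
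\begin{equation}\label{eq:logder}
d\,(f_d-\tilde f_d)x^d+O(x^{d+1})=x\frac{d}{dx}\log\frac f{\tilde f}=U+V,
\end{equation}
where
\[
U=x\sum_j\pm\frac{B_j'}{B_j},\qquad V=\sum_{k\ge1}k(\gamma_k-\tilde\gamma_k)x^k .
\]

In $\DD$ we have $|1-x^2|\le4|1-r_jx|$, and therefore
\[
|B_j'(x)|=\frac{1-r_j^2}{|1-r_jx|^2}\le\frac{16(1-r_j^2)}{|1-x^2|^2}.
\]
Put $h=(1-x^2)^2B$. It follows that $hU$ and $h'$ are holomorphic in $\DD$ and bounded in terms of $m$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_k|h_k|$ is also bounded in terms of $m$.

By Lemma~\ref{lem:corners} and Proposition~\ref{prop:decay}, the coefficient of $x^k$ in $(1-x^2)V$ is $O_m(k^{19/20})$. Multiply \eqref{eq:logder} by $(1-x^2)h$ and take the coefficient of $x^d$. The result is
\[
B(0)\,d\,(f_d-\tilde f_d)=O_m(d^{19/20}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:finite}
For each $m$, there are finitely many $\kappa$-positive series $f\in\ZZ[[x]]$ with $f_1=m$.
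\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rigid}, two such series that agree in all degrees up to $C_m^{20}$ are equal. By \eqref{eq:rec}, each coefficient takes finitely many values.
\end{proof}

\section{Rationality}\label{sec:rational}
We prove that $g$ is of bounded type by studying the density $\rho_i=\PP(i\in S)$. In this section $t$ is small, and $C$ denotes constants that depend only on $g_1$.

\subsection{Comparison with independent sites}
When $g=1/(1-x)$, all $\tau_\lambda$ equal $1$. The $n_i$ are then independent, with $\PP(n_i=1)=\nu_i:=u^i/(1+u^i)$. Define
\[
G^0_{aa}=\nu_a,\qquad G^0_{ab}=(1-\nu_a)\,\nu_b\prod_{j\text{ strictly between }a\text{ and }b}(1-2\nu_j)\quad(a\ne b).
\]
For general $g$, put
\[
\delta_k=\frac{u^k(\pi_k-1)}{1-u^{2k}},\qquad F(z)=\exp\sum_{k\ge1}\frac{\delta_k}k(z^k-z^{-k})=\sum_{k\in\ZZ}F_kz^k .
\]
The function $F$ is jointly holomorphic for $|u|<\min(|z|,|z|^{-1})$. For real $u$ it has real coefficients and modulus $1$ on the unit circle, so $\sum_kF_k^2=1$.

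\begin{lemma}\label{lem:conj}
We have $\rho_i=\sum_{a,b}F_{i-a}F_{i-b}\,G^0_{ab}$.
\end{lemma}

\begin{proof}
We first work with formal series in $u$, in the space with basis $|S\rangle$. Let $\psi_i$ and $\psi_i^*$ insert and remove $i$, with sign $\sigma_i$. For $k\neq0$ let $J_k=\sum_i\psi_{i-k}\psi_i^*$. On each charge sector, $J_k=p_k^\perp$ and $J_{-k}=p_k$ for $k>0$. Moreover
\[
[J_k,\psi_a]=\psi_{a-k},\qquad[J_k,\psi_a^*]=-\psi^*_{a+k}.
\]
Let $\phi$ be the linear form equal to $1$ on every $|S\rangle$. For $0\le s\le1$, put
\[
v_s=\sum_Su^{H(S)}\tau_\lambda\big(g^s(1-x)^{s-1}\big)|S\rangle,\qquad G_{ab}(s)=\frac{\phi(\psi_a\psi_b^*v_s)}{\phi(v_s)} .
\]
Then $G_{ab}(0)=G^0_{ab}$ and $G_{ii}(1)=\rho_i$.

By \eqref{eq:gauss}, $\partial_sv_s=\sum_k\frac{u^k(\pi_k-1)}kJ_{-k}v_s$. By the first relation in \eqref{eq:boundary}, $(J_{-k}-J_k)v_s$ equals $(1-u^{2k})J_{-k}v_s$ plus a multiple of $v_s$. Hence $\partial_sv_s$ equals $Xv_s$ plus a multiple of $v_s$, where
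\[
X=\sum_{k\ge1}\frac{\delta_k}k(J_{-k}-J_k).
\]
By the second relation in \eqref{eq:boundary}, $\phi\circ X$ is a multiple of $\phi$. Therefore
\[
\partial_sG_{ab}=\frac{\phi([\psi_a\psi_b^*,X]v_s)}{\phi(v_s)}=\sum_{k\ge1}\frac{\delta_k}k\big(G_{a-k,b}-G_{a+k,b}+G_{a,b-k}-G_{a,b+k}\big).
\]
Since $\delta_k=O(u^k)$, this system has a unique formal solution with the given initial value. At $s=1$ it gives the stated formula.

Now multiply the formula by $\phi(v_0)\phi(v_1)$. Both sides become holomorphic in $|u|<1$, because $|\phi(\psi_a\psi_b^*v_0)|\le\sum_S|u|^{H(S)}$ and $\sum_k|F_k|$ converges locally uniformly. So the formula holds for $0<u<1$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $r_i=\sum_{k\ge i}F_k^2$. Then $\sum_i|\rho_i-r_i|\le C/t$.
\end{lemma}

\begin{proof}
Let $D$ be $G^0$ minus the diagonal projection onto the indices $a\le0$. By Lemma~\ref{lem:conj},
\[
\rho_i-r_i=\sum_{a,b}F_{i-a}F_{i-b}D_{ab}.
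\]
Since $\nu_0=1/2$, we have $D_{ab}=0$ when $ab<0$. Since $\nu_{-a}=1-\nu_a$, we have $|D_{ab}|=|D_{-b,-a}|$. We bound the contribution of the entries with $a,b\ge0$, using only their absolute values. The other entries are treated in the same way, with rows in place of columns.

By Lemma~\ref{lem:corners}, $|\pi_k-1|\le Ck$. On the circles $|z|=e^{\pm t/2}$ we therefore have
\[
\log|F(z)|\le C\sum_{k\ge1}\frac{\sinh(tk/2)}{\sinh(tk)}\le\frac Ct .
\]
Hence $|F_k|\le e^{C/t-t|k|/2}$, and there is an integer $L\le Ct^{-2}$ with $\sum_{|k|>L}|F_k|\le e^{-1/t}$. Let $\widetilde F=\sum_{|k|\le L}F_kz^k$. Then $|\widetilde F|\le2$ on the unit circle and $\sum_k|\widetilde F_k|\le\sqrt{2L+1}$. As $|D_{ab}|\le u^b$, replacing $F$ by $\widetilde F$ changes the sum over $i$ of the absolute values by at most
\[
2e^{-1/t}\big(\sqrt{2L+1}+1\big)\sum_{b\ge0}u^b\le C .
\]

After this replacement, only entries with $|a-b|\le2L$ contribute. Let $y_b$ be the vector of the entries $D_{ab}$ with $a\ge0$ and $|a-b|\le2L$. Convolution with $\widetilde F$ has norm at most $2$ on $\ell^2$. By the Cauchy--Schwarz inequality, column $b$ contributes at most $2\|y_b\|_2$.

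For $j\ge0$ we have $0\le1-2\nu_j\le\exp(-u^j)$, and $u^j\ge u^b/e$ when $j\le b+1/t$. Thus
\[
|D_{ab}|\le
\begin{cases}
u^b\exp\big(-(|a-b|-1)u^b/e\big),&0\le a\le b+1/t,\\
u^b\exp\big(-u^b/(2et)\big),&a>b+1/t.
\end{cases}
\]
It follows that
\[
\|y_b\|_2\le Cu^{b/2}+\frac Ct\,u^b\exp\big(-u^b/(2et)\big).
\]
Finally, $\sum_{b\ge0}u^{b/2}\le C/t$, and
\[
\sum_{b\ge0}u^b\exp\big(-u^b/(2et)\big)\le\frac1{1-u}\int_0^1e^{-y/(2et)}\,dy\le C .\qedhere
\]
\end{proof}

\subsection{Bounded type}
For a function $h=\sum_kh_kz^k$ on the unit circle, with normalized Haar measure, recall the seminorm
\[
\|h\|_*^2=\sum_k|k||h_k|^2=\iint\frac{|h(z)-h(w)|^2}{|z-w|^2} .
\]

\begin{proposition}\label{prop:half}
We have $\|F\|_*^2\le C/t$.
\end{proposition}

\begin{proof}
Outside an event of probability at most $q_i+q_{i+1}$, we have $\sigma_{i+1}=\sigma_{i-1}$ and $\sigma_{i+2}=\sigma_i$. Apply Lemma~\ref{lem:wick} to these four spins. Since $\EE\,\sigma_{i-1}\sigma_i=1-2\rho_i$, we obtain
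\[
1=2(1-2\rho_i)^2-1+O(q_i+q_{i+1}).
\]
So $\sum_i\rho_i(1-\rho_i)\le CQ\le C/t$. By Lemma~\ref{lem:profile},
\[
\frac12\sum_{k,l}|k-l|F_k^2F_l^2=\sum_ir_i(1-r_i)\le\frac Ct .
\]
Now $\sum_llF_l^2=\int zF'/F=0$. By the triangle inequality, $\sum_l|k-l|F_l^2\ge|k|$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:type}
Every $\kappa$-positive series is of bounded type in $\DD$.
\end{theorem}

\begin{proof}
The two products in \eqref{eq:factor} are of bounded type, so it suffices to treat $g$. We pair $F$ with a test function, as in the Fourier formula for the degree of a map of the circle \cite{Br}. Let $\zeta=\sum_k\zeta_kz^k$ be a real-valued trigonometric polynomial. Since $|F|=1$,
\[
\sum_{k\ge1}\delta_k(\zeta_k+\zeta_{-k})=\int\zeta\,\frac{zF'}F=\int zF'\,\overline{\zeta F}.
\]
The absolute value of the last integral is at most
\[
\|F\|_*\,\|\zeta F\|_*\le\|\zeta\|_\infty\|F\|_*^2+\|\zeta\|_*\|F\|_* .
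\]
Multiply by $2t$ and let $t\to0$. Since $2t\delta_k\to(\pi_k-1)/k$, Proposition~\ref{prop:half} gives
\[
\Big|\sum_{k\ge1}\frac{\pi_k-1}k(\zeta_k+\zeta_{-k})\Big|\le C\|\zeta\|_\infty .
\]
The numbers $(\pi_k-1)/k$ are the Taylor coefficients of $\log\big((1-x)g(x)\big)$. By the Riesz representation theorem, $\log|(1-x)g(x)|$ is the Poisson integral of a finite real measure. It is therefore a difference of two positive harmonic functions, and $(1-x)g$ is a quotient of two bounded holomorphic functions.
\end{proof}

Cantor's theorem \cite{Ca} states that a function of bounded type in $\DD$ whose Laurent series at $0$ has integer coefficients is rational. Combined with Theorem~\ref{thm:type}, it completes the proof of Theorem~\ref{thmA}.

\begin{theorem}\label{thm:rational}
Every $\kappa$-positive series with integer coefficients is a rational function. \qed
\end{theorem}

\section{Explicit series}\label{sec:explicit}
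We determine the integral series with $f_1=1$, and then construct an open set of real series.

\subsection{The case $f_1=1$}
\begin{lemma}\label{lem:fib}
Let $f^0=1/(1-x-x^2)$. If $\lambda_i-\lambda_{i+1}$ is odd for some even $i$, then $\tau_\lambda(f^0)=0$. Otherwise $\tau_\lambda(f^0)=\prod_{i\text{ odd}}f^0_{\lambda_i-\lambda_{i+1}}$. In particular, $f^0$ is $\kappa$-positive.
\end{lemma}

\begin{proof}
Write $1-x-x^2=(1-\alpha x)(1-\alpha'x)$, so that $\alpha\alpha'=-1$. By \eqref{eq:littlewood} and the Pieri rule,
\[
\tau_\lambda(f^0)=\prod_{i\ge1}\ \sum_{\nu_i=\lambda_{i+1}}^{\lambda_i}\alpha^{(-1)^{i-1}\nu_i}\,(\alpha')^{\lambda_i-\nu_i}.
\]
For odd $i$, the inner sum is $\alpha^{\lambda_{i+1}}f^0_{\lambda_i-\lambda_{i+1}}$. For even $i$, it is $\alpha^{-\lambda_i}\sum_{j=0}^{\lambda_i-\lambda_{i+1}}(-1)^j$. The powers of $\alpha$ cancel.
\end{proof}

\begin{theorem}\label{thm:five}
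The $\kappa$-positive series $f\in\ZZ[[x]]$ with $f_1=1$ are the five series listed in Theorem~\ref{thmB}.
\end{theorem}

\begin{proof}
The five series are $1+x$, $1/(1-x)$, $(1+x)^\vee$, $f^0$ and $(f^0)^\vee$, so they are $\kappa$-positive. Conversely, let $f$ be as in the statement. By \eqref{eq:sumrule},
\[
\tau_{(2)}+\tau_{(1,1)}=2,\qquad\tau_{(3)}+\tau_{(2,1)}=\tau_{(2)}+1,\qquad\tau_{(2,1)}+\tau_{(1,1,1)}=\tau_{(1,1)}+1 .
\]
By duality, we may assume that $\tau_{(1,1)}\le1$. This leaves three cases.

\emph{Case 1: $\tau_{(1,1)}=\tau_{(1,1,1)}=0$.} The series $f^\vee$ has two consecutive zero coefficients, so $f^\vee=1+x$ by \eqref{eq:rec}.

\emph{Case 2: $\tau_{(1,1)}=0$ and $\tau_{(1,1,1)}=1$.} Then $f_2=2$ and $f_3=3$. Hence $f/f^0=1+ax^d+\cdots$ for some $d\ge4$, and $\kappa_f=\exp(ap_d+\cdots)\kappa_{f^0}$, where the dots involve only $p_k$ with $k>d$. The partitions $(d-1,1)$ and $(d-2,2,1)$ have largest hook length $d$. The Murnaghan--Nakayama rule and Lemma~\ref{lem:fib} give
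\[
\tau_{(d-1,1)}(f)=-a,\qquad\tau_{(d-2,2,1)}(f)=a .
\]
So $a=0$. By induction on $d$, we get $f=f^0$.

\emph{Case 3: $\tau_{(1,1)}=1$.} Then $f_2=1$. Suppose that $f\neq1/(1-x)$, and write
\[
(1-x)f=1+ax^d+bx^{d+1}+cx^{d+2}+\cdots,\qquad d\ge3,\quad a\ne0 .
\]
Since $2d>d+2$, we have
\[
\tau_\lambda=\big\langle\Phi,\exp(ap_d^\perp+bp_{d+1}^\perp+cp_{d+2}^\perp+\cdots)s_\lambda\big\rangle .
\]
We encode $\lambda$ by the word $(n_i)$ read from its first $0$ to its last $1$. For a word $\omega$, let $s=\pm1$ according as the number of ones in $\omega$ is even or odd. If $\omega$ has length $d-2$, then
\[
\tau_{00\omega01}=1+s(a+b),\qquad\tau_{01\omega11}=1+s(b-a).
\]
Both values of $s$ occur, so $|a|+|b|\le1$. Hence $a=\pm1$ and $b=0$. If $\omega$ has length $d-3$, we then find
\[
\tau_{011\omega001}=1+sc,\qquad\tau_{001\omega001}=1-sc,\qquad\tau_{010\omega101}=1-2sa-a^2+sc=s(c-2a).
\]
The first two values give $|c|\le1$. For $d\ge4$ both signs $s$ occur, so the third gives $c=2a$, which is impossible.

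For $d=3$ the third value gives $c\ge2a$, so $a=-1$. Then $f_3=f_4=0$, and $f=1+x+x^2$ by \eqref{eq:rec}. Its dual is
\[
\frac1{(1-x)(1+x^3)}=1+x+x^2+x^6+\cdots,
\]
which violates \eqref{eq:rec}. This contradiction shows that $f=1/(1-x)$.
\end{proof}

\subsection{An open set}
The induction below follows Dobrushin's method for polymer models \cite{Do}.

\begin{theorem}\label{thm:open}
Let $h$ be a series with $|h_n|\le24^{-n}$ for all $n$, and let $f=h/(1-x)$. Then $\tau_\lambda(f)>0$ for all $\lambda$.
\end{theorem}

\begin{proof}
Put $s_{\lambda/\nu}(h)=\det(h_{\lambda_i-\nu_j-i+j})$. Since $\kappa_f=\Phi\prod_ih(x_i)$, we have $\tau_\lambda=\sum_{\nu\subset\lambda}s_{\lambda/\nu}(h)$. Let $\lambda^{(k)}$ be $\lambda$ with its first $k$ rows deleted. We prove that $\tau_\lambda\ge\frac12\tau_{\lambda^{(1)}}$ for $\lambda\ne\emptyset$, by induction on the number of rows. Since $\tau_\emptyset=1$, this implies the theorem.

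Given $\nu\subset\lambda$, let $k\ge1$ be minimal with $\nu_k\ge\lambda_{k+1}$. Let $D$ consist of the first $k$ rows of $\lambda/\nu$. Then
\[
s_{\lambda/\nu}(h)=s_D(h)\,s_{\lambda^{(k)}/\nu^{(k)}}(h),
\]
and for fixed $D$ the partition $\nu^{(k)}$ is an arbitrary subpartition of $\lambda^{(k)}$. Either $D$ is empty and $k=1$, or all $k$ rows of $D$ are non-empty. Thus
\[
\tau_\lambda=\tau_{\lambda^{(1)}}+\sum_{D\ne\emptyset}s_D(h)\,\tau_{\lambda^{(k)}} .
\]

Suppose that $D$ has $n$ boxes. Then $k\le n$, and the induction hypothesis gives $0<\tau_{\lambda^{(k)}}\le2^{n-1}\tau_{\lambda^{(1)}}$. The shape $D$ is determined by its row lengths, so there are at most $2^{n-1}$ choices for it. Distinct non-zero terms of the determinant $s_D(h)$ give distinct weak compositions of $n$ into $k$ parts, so $|s_D(h)|\le4^n24^{-n}$. Therefore
\[
\frac{\tau_\lambda}{\tau_{\lambda^{(1)}}}\ge1-\sum_{n\ge1}4^{n-1}6^{-n}=\frac12 .\qedhere
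\]
\end{proof}

\begin{example}\label{ex:complex}
The choice $h=1+\sum_{j\ge0}(x/24)^{2^j}$ gives a $\kappa$-positive series with natural boundary $|x|=24$.

For an example with integer coefficients, let $N\ge576$ be an integer and let $\beta>N$ satisfy $\beta-\beta^{-2}=N$. Then
\[
\frac{1+Nx+x^3}{1-x}=(1+\beta x)\,\frac{1-\beta^{-2}x+\beta^{-1}x^2}{1-x}.
\]
This series is $\kappa$-positive by Theorem~\ref{thm:open} and the Pieri rule. Two of its zeros are not real.
\end{example}

\end{document}
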